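\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\Zz{{\mathbb Z}}
\def\Rr{{\mathbb R}}
\def\Qq{{\mathbb Q}}
\def\Cc{{\mathcal C}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\def\heading#1{\noindent{\bf #1}}

\title[Certifying a leader]{Certifying a leader on contractible\\ and simply connected networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We regard an anonymous network as a topological space by filling in its cliques. Our goal is the following.

\noindent{\bf Theorem.} {\em The presence of exactly one leader can be certified with a bounded number of bits per edge on all contractible networks and on all even-dimensional spheres. On simply connected networks this is impossible: for $3$-spheres of bounded degree with at most $n$ vertices, certificates of length $\Omega(n)$ are necessary, and length $O(n\log n)$ suffices.}

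Here a bounded number of bits per edge means that each vertex $v$ holds $O(\deg v)$ bits. Section~\ref{s:intro} gives the background and Section~\ref{s:outline} sketches the argument. The definitions are in Section~\ref{s:setup}, and the results of Sections~\ref{s:setup}--\ref{s:splice} fit together as follows.

\begin{proof}[Proof of the Theorem]
Proposition~\ref{p:short} gives certificates of length $O(\deg v)$ on any class of networks with a fixed nonzero Euler characteristic and a bounded sum of Betti numbers. Both numbers equal $1$ for a contractible network, and both equal $2$ for an even-dimensional sphere. For $3$-spheres, the lower bound is Proposition~\ref{p:long} and the upper bound is Proposition~\ref{p:map}.
\end{proof}

\section{Introduction}\label{s:intro}

Some vertices of a connected graph claim to be its leader. The vertices have no names, and each sees only a bounded neighborhood of itself. We would like to write a short label on every vertex so that, by checking the labels locally, the vertices can confirm that there is exactly one claim. If there is none, or more than one, then some vertex must object, whatever labels were written.

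\heading{Local certification.}
Such labels are called certificates. Their systematic study goes back to Korman, Kutten and Peleg~\cite{KKP} and G\"o\"os and Suomela~\cite{GS}. Their length is a lower bound for the memory used by a silent self-stabilizing algorithm, that is, one which repairs an arbitrary initial state and then stops. For leader election in general graphs, Dolev, Gouda and Schneider~\cite{DGS} showed that this memory is at least logarithmic in the number of vertices.

The same problem occurs in symbolic dynamics. It follows from work of Gladkov and Mitrofanov~\cite{GM} that, for $d\geq3$, no finite set of local rules on $\Zz^d$ can check that every finite connected island carries exactly one mark.

\heading{Coverings.}
In anonymous networks there is a topological obstruction, due to Angluin~\cite{An}. Certificates lift to covering spaces, and a leader lifts to several leaders. Thus no certificates of any length work for all cycles, or for all triangulated tori. When a vertex can see the edges between its neighbors, the relevant coverings are those of the clique complex, as in the work of Chalopin, Godard and Naudin~\cite{CGN}. On simply connected networks the obstruction disappears, and it is enough to give every vertex a map of the whole network.

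\heading{Classes known to have short certificates.}
A bounded number of bits per edge has been shown to suffice in several cases.
\begin{itemize}
\item Chalopin, Das and Kokkou~\cite{CDK} treat simply connected subsets of the triangular lattice, the planar model of programmable matter.
\item Chalopin and Kokkou~\cite{CK} treat chordal graphs, and dismantlable graphs that contain no $K_4$.
\item Chalopin, Chepoi and Kokkou~\cite{CCK} treat meshed graphs, using only three labels.
\end{itemize}
The graphs in the first two items have contractible clique complexes. Meshed graphs become simply connected once their triangles and squares are filled in. The proofs, however, use planarity, an elimination order or a metric condition. This leaves the following problem.

\noindent{\bf Question:} {\em Does topology alone guarantee short certificates? In particular, do they exist on all simply connected networks, or at least on all contractible ones?}

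Our theorem answers no for simply connected networks and yes for contractible ones. The positive answer requires no bound on degree or dimension, and each vertex inspects only the graph induced on itself and its neighbors. It covers all dismantlable graphs, as well as contractible networks that admit no collapse at all. It also covers contractible polycubes in every dimension (Corollary~\ref{c:cubes}).

The negative answer says that, up to a logarithmic factor, one cannot do better than distributing the whole map. It remains true if the prover is allowed to choose the leader. Consequently a silent self-stabilizing election algorithm for anonymous $3$-spheres needs $\Omega(n)$ bits at some vertex.

We do not decide the case of spheres of odd dimension at least $5$.

\section{Outline of the proof}\label{s:outline}

\subsection{Counting leaders}
Orient the edges so that no triangle is cyclic. Each vertex then has an integer index which it can compute by itself, and the indices add up to the Euler characteristic $\chi$. This is the combinatorial Poincar\'e--Hopf formula of Banchoff~\cite{Ba} and Knill~\cite{Kn}. Our certificate describes a flow in which each vertex emits its index and each leader absorbs $\chi$ units. If $\chi\neq0$, such a flow can exist only when there is exactly one leader.

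\heading{Keeping the flow small.}
A flow along a spanning tree would typically need logarithmically many bits. We show instead that the total index of any set of vertices is controlled by its boundary, since cutting a complex creates no more homology than the number of simplices cut. A marriage or max-flow argument then gives a small flow. This passage from a boundary estimate to bounded transport was used by Laczkovich~\cite{La}, and in the construction of local rules by Block and Weinberger~\cite{BW} and by Cohen, Goodman-Strauss and Rieck~\cite{CGR}. For acyclic complexes, a related matching of simplices appears in Stanley~\cite{St}.

\subsection{Multiplying leaders}
The $3$-sphere has $\chi=0$, so the count above says nothing. We build $2^k$ triangulated $3$-spheres of size $O(k)$. Each consists of two solid tori joined by the same small neck. The solid tori are assembled in layers, much as in Jaco and Rubinstein~\cite{JR}, and we arrange that halves of two different spheres glue to a lens space.

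If certificates are short, two of the spheres have the same certificates on the neck, and we may splice them. This counting step is the usual fooling set argument of local certification~\cite{GS}. The resulting lens space is not itself a contradiction, since it is not simply connected and has just one leader. But its universal cover is a $3$-sphere with several leaders, on which every vertex accepts.

\section{Set up}\label{s:setup}

The cardinality of a finite set $A$ is written $\#A$. For a function $q$ we abbreviate $\sum_{v\in A}q(v)$ to $q_A$.

\subsection{Networks and verifiers}

A {\em network} $\Gamma=(V,E)$ is a finite connected simple graph with at least two vertices, together with {\em port numbers}: each vertex $v$ numbers its incident edges $1,\dots,\deg v$. Classes of networks are understood to allow all port numberings. We write $B(r,v)$ for the set of vertices at distance at most $r$ from $v$. For $A\subset V$, we write $\partial A$ for the set of edges with exactly one end in $A$.

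The {\em clique complex} $X(\Gamma)$ has one simplex for each nonempty clique. Topological terms applied to $\Gamma$ refer to $X(\Gamma)$. For example, $\Gamma$ is a $3$-sphere if $X(\Gamma)$ is homeomorphic to $S^3$. For a finite complex $X$ we put
$$\beta(X)=\sum_i\dim H_i(X;\Qq),$$
so that $|\chi(X)|\leq\beta(X)$.

\begin{definition}
A {\em configuration} on a network declares some of the vertices to be {\em leaders} and assigns to every vertex a finite bit string, its {\em certificate}. The {\em $r$-view} of $v$ is the isomorphism type of the subgraph induced on $B(r,v)$, rooted at $v$, together with the configuration on it and the port numbers at both ends of its edges.

A {\em verifier} of radius $r\geq1$ is a set of $r$-views. It {\em accepts} a configuration if the view of every vertex belongs to this set.
\end{definition}

\begin{definition}
Let $\Cc$ be a class of networks. On $\Cc$, a verifier is
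\begin{itemize}
\item {\em sound} if every accepted configuration on a network of $\Cc$ has exactly one leader;
\item {\em complete} if every vertex of every network of $\Cc$ is the only leader of some accepted configuration;
\item {\em weakly complete} if every network of $\Cc$ has some accepted configuration.
\end{itemize}
\end{definition}

We do not require verifiers to be computable, although the one in Section~\ref{s:short} is.

\subsection{Coverings}
The next two statements are standard forms of the covering argument of~\cite{An,CGN}.

\begin{lem}\label{l:lift}
Let $r\geq1$. Suppose that for every vertex $v$ of $\Gamma$, the subcomplex spanned by $B(r,v)$ lies in a simply connected open subset of $X(\Gamma)$. Let $\widetilde X\to X(\Gamma)$ be a connected finite covering, and let $\widetilde\Gamma$ be the $1$-skeleton of $\widetilde X$ with the lifted port numbers. Then $X(\widetilde\Gamma)=\widetilde X$, and a verifier of radius $r$ that accepts a configuration on $\Gamma$ also accepts its pullback to $\widetilde\Gamma$.
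\end{lem}

\begin{proof}
Let $\tilde v$ lie over $v$, let $O$ be the open set given for $v$, and let $\widetilde O$ be the sheet over $O$ containing $\tilde v$. Paths of length at most $r$ from $v$ stay in $O$, so the covering restricts to a bijection $B(r,\tilde v)\to B(r,v)$. Edges project to edges, and every simplex with vertices in $B(r,v)$ lifts to $\widetilde O$. Hence $\tilde v$ and $v$ have the same view, and every clique containing $\tilde v$ spans a simplex of $\widetilde X$.
\end{proof}

\begin{prop}\label{p:map}
On simply connected networks of degree at most $\Delta$ there is a sound and complete verifier of radius $1$, for which certificates of length $O(\Delta n\log n)$ suffice on networks with $n$ vertices.
\end{prop}

\begin{proof}
The certificate of $v$ lists a graph $\Gamma'$ with numbered vertices, a vertex $o$ of $\Gamma'$, and a vertex $\phi(v)$ of $\Gamma'$. The vertex $v$ accepts if $\Gamma'$ is simply connected, all its neighbors list the same pair $(\Gamma',o)$, the map $\phi$ is an isomorphism between the graphs induced on $B(1,v)$ and $B(1,\phi(v))$, and $v$ is a leader exactly when $\phi(v)=o$.

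Taking $\Gamma'=\Gamma$ gives completeness and the bound on the length. If all vertices accept, then $\phi:X(\Gamma)\to X(\Gamma')$ is a connected covering of a simply connected complex. It is therefore an isomorphism, and there is exactly one leader.
\end{proof}

\subsection{Flows}
A {\em flow} assigns to each ordered pair of adjacent vertices an integer $f(v,w)=-f(w,v)$. Its divergence is $\dv f(v)=\sum_wf(v,w)$, and the sum of $\dv f$ over all vertices is zero. We will use the following integral form of the max-flow min-cut theorem.

\begin{thm}[Gale~\cite{Ga}]\label{t:gale}
Let $u:E\to\Zz_{>0}$ and $q:V\to\Zz$. Suppose that $q_V=0$ and that $q_A\leq u_{\partial A}$ for all $A\subset V$. Then there is a flow $f$ with $\dv f=q$ and $|f(v,w)|\leq u(vw)$ for every edge $vw$.
\end{thm}

Call the edge $vw$ {\em slack} if $|f(v,w)|<u(vw)$.

\begin{lem}\label{l:forest}
The flow in Theorem~\ref{t:gale} may be chosen so that its slack edges form a forest.
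\end{lem}

\begin{proof}
Choose one with as few slack edges as possible. If they contained a cycle, we could add units of flow around it, one at a time, until some edge of the cycle ceased to be slack. This preserves the divergence and the capacity bounds, and reduces the number of slack edges.
\end{proof}

\section{The index}\label{s:index}

Say that an orientation of the edges of $\Gamma$ is {\em admissible} if there is no directed cycle of length three. Any total order on $V$ gives such an orientation. An admissible orientation orders every clique linearly, so each clique has a unique {\em source}, the vertex which points to all of its other vertices.

\begin{definition}
Given an admissible orientation, the {\em index} of $v$ is
$$\ind(v)=\sum_{\sigma\text{ a clique with source }v}(-1)^{\#\sigma-1}.$$
For an edge $e$, let $c(e)$ be the number of cliques containing $e$.
\end{definition}

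Each clique has one source, so
\begin{equation}\label{e:PH}
\ind_V=\chi(X(\Gamma)).
\end{equation}
Both $\ind(v)$ and the numbers $c(vw)$ can be read from the oriented graph induced on $B(1,v)$. Note also that
\begin{equation}\label{e:cliques}
1\leq c(vw)\leq2^{\deg v-1}.
\end{equation}

The next lemma is the only place where the Betti numbers are used.

\begin{lem}\label{l:cut}
For every admissible orientation and every $A\subset V$,
$$|\ind_A|\leq\beta(X(\Gamma))+2c_{\partial A}.$$
\end{lem}

\begin{proof}
Write $X=X(\Gamma)$, and let $Y$ and $Z$ be the subcomplexes spanned by $A$ and by $V\setminus A$. Call a clique {\em mixed} if it meets both $A$ and $V\setminus A$, and let $m$ be the number of mixed cliques. Each of them contains an edge of $\partial A$, so $m\leq c_{\partial A}$.

The mixed cliques form a basis of the relative chain complex of $(X,Y\sqcup Z)$. The homology of this pair therefore has total dimension at most $m$, and its long exact sequence gives
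$$\beta(Y)+\beta(Z)\leq\beta(X)+m.$$
In particular $|\chi(Y)|\leq\beta(X)+m$.

A clique with source in $A$ is either contained in $A$ or mixed. Those of the first kind contribute exactly $\chi(Y)$ to $\ind_A$. Those of the second kind contribute at most $m$ in absolute value. Hence $|\ind_A|\leq\beta(X)+2m$.
\end{proof}

\section{Short certificates}\label{s:short}

Fix integers $\chi\neq0$ and $b\geq1$. Let $\Cc(\chi,b)$ be the class of networks with $\chi(X(\Gamma))=\chi$ and $\beta(X(\Gamma))\leq b$. Give each edge the capacity
$$u(e)=(2b+2)\,c(e).$$
In a configuration, we put $\ell(v)=1$ if $v$ is a leader and $\ell(v)=0$ otherwise.

\begin{lem}\label{l:flow}
Let $\Gamma\in\Cc(\chi,b)$ carry an admissible orientation and exactly one leader. Then there is a flow $f$, bounded by $u$, whose slack edges form a forest and which satisfies $\dv f=\ind-\chi\ell$.
\end{lem}

\begin{proof}
Put $q=\ind-\chi\ell$. By~\eqref{e:PH}, $q_V=0$. If $A$ is a nonempty proper subset of $V$, then $c_{\partial A}\geq1$ because $\Gamma$ is connected. Since $|\chi|\leq b$, Lemma~\ref{l:cut} gives
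$$|q_A|\leq2b+2c_{\partial A}\leq(2b+2)\,c_{\partial A}=u_{\partial A}.$$
Now apply Theorem~\ref{t:gale} and Lemma~\ref{l:forest}.
\end{proof}

When degrees are large, the values of $f$ may be large too. However, a vertex can compute the capacities by itself, so only the values on the forest have to be written down.

\begin{prop}\label{p:short}
On $\Cc(\chi,b)$ there is a sound and complete verifier of radius $1$, for which a certificate of length $O(\deg v+\log b)$ at each vertex $v$ suffices. The implied constant is absolute.
\end{prop}

\begin{proof}
The certificate of $v$ encodes one integer $z(v)$ and, for each of its ports in order,
\begin{itemize}
\item a direction, which is {\sf in} or {\sf out};
\item a type, which is $+$, $-$, {\sf mine} or {\sf yours}.
\end{itemize}
For a neighbor $w$ of $v$, define $f(v,w)$ according to the type that $v$ gives to the edge $vw$:
$$f(v,w)=\begin{cases}
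\phantom{-}u(vw)&\text{for }+,\\
-u(vw)&\text{for }-,\\
\phantom{-}z(v)&\text{for {\sf mine}},\\
-z(w)&\text{for {\sf yours}}.
\end{cases}$$
The vertex $v$ accepts if the certificates in its $1$-view have this form, with an entry for every port in the view, and the following conditions hold.
\begin{enumerate}
\item The two ends of each edge in the view give it opposite directions. Their types are $+$ and $-$, or {\sf mine} and {\sf yours}, in some order.
\item No triangle containing $v$ is a directed cycle.
\item $\sum_wf(v,w)=\ind(v)-\chi\ell(v)$.
\end{enumerate}
All of these depend only on the $1$-view of $v$.

\heading{Soundness.}
Suppose that all vertices of $\Gamma\in\Cc(\chi,b)$ accept. By the first two conditions, $f$ is a flow and the directions form an admissible orientation. Summing the third condition over $V$ and using~\eqref{e:PH}, we get $0=\chi-\chi\ell_V$. As $\chi\neq0$, there is exactly one leader.

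\heading{Completeness.}
Given the leader, choose any admissible orientation, and let $f$ be the flow of Lemma~\ref{l:flow}. Edges that are not slack receive the types $+$ and $-$ according to the sign of $f$. Root each tree of slack edges. If $v$ has parent $w$, give the edge $vw$ the type {\sf mine} at $v$ and {\sf yours} at $w$, and set $z(v)=f(v,w)$. If $v$ has no parent, set $z(v)=0$. Every vertex then accepts.

By~\eqref{e:cliques}, $|z(v)|\leq(b+1)2^{\deg v}$. So $z(v)$ takes $O(\deg v+\log b)$ bits, and each port takes a bounded number of further bits.
\end{proof}

A {\em polycube} is a finite set $Z\subset\Zz^d$, with two of its points adjacent when the closed unit cubes centered at them meet.

\begin{cor}\label{c:cubes}
For each $d$, certificates of bounded length suffice on all polycubes whose cubes have contractible union.
\end{cor}

\begin{proof}
Axis-parallel cubes which meet in pairs have a common point. So the clique complex is the nerve of the family of cubes, and is contractible by the nerve theorem. Degrees are less than $3^d$, and Proposition~\ref{p:short} applies with $\chi=b=1$.
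\end{proof}

\section{Chains of tori}\label{s:chains}

We now construct the networks used in the lower bound. Let $e_1,e_2$ be the standard basis of $\Zz^2$, and consider the following elements of $SL_2(\Zz)$:
$$P_0=\begin{pmatrix}2&3\\1&2\end{pmatrix},\qquad
P_1=\begin{pmatrix}2&1\\3&2\end{pmatrix},\qquad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
For $x\in\{0,1\}^k$ write $P_x=P_{x_1}\cdots P_{x_k}$.

\begin{lem}\label{l:det}
For $x,y\in\{0,1\}^k$, let $p(x,y)=|\det(P_xe_1,P_ye_2)|$. Then $p(x,x)=1$, and $p(x,y)\geq3$ whenever $x\neq y$.
\end{lem}

\begin{proof}
The first claim holds because $\det P_x=1$. For the second, the four numbers $\det(P_0e_i,P_1e_j)$ are $4,3,5,4$. By bilinearity, $\det(P_0a,P_1a')\geq3$ for all nonzero vectors $a,a'$ with nonnegative integer entries. If $x\neq y$, we may cancel their longest common prefix without changing the determinant. What remains is, up to sign, a determinant of this form.
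\end{proof}

\heading{Blocks and caps.}
Fix a linear triangulation $\tau$ of the torus $T=\Rr^2/\Zz^2$. Every PL triangulation of the boundary of a compact PL manifold extends over the manifold~\cite{Ar}. We may therefore fix the following seven triangulated pieces.
\begin{itemize}
\item For each $A\in\{I,S,P_0^{\pm1},P_1^{\pm1}\}$, the {\em block} $W_A$ is a triangulation of $T\times[0,1]$ which restricts to $\tau$ on $T\times\{0\}$ and to $A\tau$ on $T\times\{1\}$. We identify its two ends with $(T,\tau)$ by the maps $t\mapsto(t,0)$ and $t\mapsto(At,1)$.
\item The {\em cap} is a triangulated solid torus with boundary $(T,\tau)$, in which the class $e_1$ bounds a disk.
\end{itemize}

\begin{definition}
For $x,y\in\{0,1\}^k$, the {\em chain} $K(x,y)$ is obtained by gluing the following pieces end to end, using the identifications with $(T,\tau)$:
$$\underbrace{\text{cap},\ W_{P_{x_k}^{-1}},\dots,W_{P_{x_1}^{-1}}}_{L_x},\quad
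W_I,\quad
\underbrace{W_{P_{y_1}},\dots,W_{P_{y_k}},\ W_S,\ \text{cap}}_{R_y}.$$
We call the middle block the {\em neck}. The subcomplexes $L_x$ and $R_y$ are disjoint.
\end{definition}

\begin{lem}\label{l:lens}
The universal cover of $K(x,y)$ is homeomorphic to $S^3$ and has $p(x,y)$ sheets. In particular $K(x,x)$ is homeomorphic to $S^3$.
\end{lem}

\begin{proof}
A string of blocks $W_{A_1},\dots,W_{A_j}$ is a product of $T$ with an interval. In the coordinates of its first end, its last end is parametrized by $A_1\cdots A_j$. For our chain this product of matrices is $P_x^{-1}P_yS$, and $Se_1=e_2$. So $K(x,y)$ has a Heegaard splitting of genus one, with meridians $e_1$ and $P_x^{-1}P_ye_2$. Up to sign, their intersection number is $p=p(x,y)$, which is nonzero by Lemma~\ref{l:det}. Such a manifold is a lens space $L(p,q)$, the quotient of $S^3$ by a free action of a cyclic group of order $p$; see~\cite[Chapter 9]{Ro}.
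\end{proof}

\heading{Subdivision.}
A verifier of large radius might see essential loops in $K(x,y)$. We prevent this by subdividing, in a way that keeps the degrees bounded. Fix $r\geq1$, put $m=4r+1$, and perform three steps.
\begin{enumerate}
\item Let $K'$ be the barycentric subdivision of $K(x,y)$. The vertices of each of its simplices are ordered by the dimensions of the cells they come from.
\item Take the $m$-fold edgewise subdivision of $K'$~\cite{EG}. That is, use the ordering to identify each tetrahedron with $\{0\leq t_1\leq t_2\leq t_3\leq m\}$, and cut it along the planes $t_i\in\Zz$ and $t_i-t_j\in\Zz$. These subdivisions agree on common faces.
\item Subdivide barycentrically once more.
\end{enumerate}
Let $\Gamma(x,y)$ be the $1$-skeleton of the result. A barycentric subdivision is the clique complex of its $1$-skeleton, so $X(\Gamma(x,y))$ is homeomorphic to $K(x,y)$.

Call a vertex of $\Gamma(x,y)$ {\em central} if it lies outside $L_x\cup R_y$. The number $\nu$ of central vertices depends only on $r$. Choose port numbers so that they depend only on $x$ at the vertices of $L_x$, only on $y$ at the vertices of $R_y$, and on neither at the central vertices.

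For a vertex $w$ of $K'$, let $\lambda_w$ be its barycentric coordinate. Its open star $O_w=\{\lambda_w>0\}$ is contractible, and meets a subcomplex of $K'$ only if that subcomplex contains $w$. Since $K'$ has dimension three, every point has some coordinate $\lambda_w\geq1/4$.

\begin{lem}\label{l:subdiv}
There are an absolute constant $\Delta$ and a constant $C=C(r)$ such that the following hold for all $k\geq1$ and $x,y\in\{0,1\}^k$.
\begin{enumerate}
\item The network $\Gamma(x,y)$ has degree at most $\Delta$ and at most $Ck$ vertices.
\item If $v$ is a vertex with $\lambda_w(v)\geq1/4$, then the subcomplex spanned by $B(r,v)$ lies in $O_w$.
\end{enumerate}
\end{lem}

\begin{proof}
The chain consists of $2k+4$ pieces from a fixed finite list, which gives the bound on the number of vertices. It also follows that each point lies in a bounded number of tetrahedra of $K'$. Within each of these, it lies in at most $24$ tetrahedra of the edgewise subdivision, whatever the value of $m$. This bounds the degree.

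On each tetrahedron of the edgewise subdivision, $\lambda_w$ is affine and varies by at most $1/m$. Hence $\lambda_w\geq1/4-r/m>0$ at every vertex of $B(r,v)$, and so also on every simplex that these vertices span.
\end{proof}

\section{Splicing}\label{s:splice}

Let $\Delta$ be the constant of Lemma~\ref{l:subdiv}, and let $\mathcal S$ be the class of networks of degree at most $\Delta$ which are $3$-spheres.

\begin{prop}\label{p:long}
For every $r\geq1$ there is $\varepsilon>0$ with the following property. Suppose that a verifier of radius $r$ is sound and weakly complete on $\mathcal S$. Then for all sufficiently large $n$ there is a network in $\mathcal S$ with at most $n$ vertices, on which every accepted configuration has a certificate of length at least $\varepsilon n$.
\end{prop}

\begin{proof}
Let $k=\lfloor n/C\rfloor$. By Lemmas~\ref{l:lens} and~\ref{l:subdiv}, the networks $\Gamma(x,x)$, for $x\in\{0,1\}^k$, belong to $\mathcal S$ and have at most $n$ vertices. Let $s$ be the least integer such that each of them has an accepted configuration $\omega_x$ with all certificates of length at most $s$. By soundness, $\omega_x$ has exactly one leader.

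The {\em signature} of $x$ records the restriction of $\omega_x$ to the central vertices, and whether its leader is in $L_x$, in $R_x$, or central. There are at most $3\cdot2^{(s+2)\nu}$ signatures. We will show that distinct words have distinct signatures. It then follows that $2^k\leq3\cdot2^{(s+2)\nu}$, so that
$$s\geq\frac{k-2}{\nu}-2,$$
which proves the proposition with $\varepsilon=1/(2C\nu)$.

Suppose then that $x\neq y$ have the same signature. Define a configuration $\omega$ on $\Gamma(x,y)$ by using $\omega_x$ on $L_x$, $\omega_y$ on $R_y$, and their common value on the central vertices. Since the two signatures agree about the position of the leader, $\omega$ has exactly one leader.

\heading{The spliced configuration is accepted.}
Let $v$ be a vertex, and choose $w$ with $\lambda_w(v)\geq1/4$. Since $L_x$ and $R_y$ are disjoint, $w$ lies outside at least one of them.

Assume first that $w\notin R_y$. Then $O_w$ misses $R_y$, and all simplices of $K'$ at $w$ lie in the union of $L_x$ and the neck. This union is also a subcomplex of $K(x,x)$, where $w$ has the same open star. On $O_w$, the two networks have the same vertices, edges and port numbers, and $\omega$ agrees with $\omega_x$. By Lemma~\ref{l:subdiv}, the $r$-view of $v$ lies in $O_w$ in both networks. So $v$ has the same view in $\omega$ as in $\omega_x$, and accepts.

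If $w\notin L_x$, the same argument applies with $K(y,y)$ and $\omega_y$.

\heading{Its lift has too many leaders.}
Let $\widetilde\Gamma$ be the $1$-skeleton of the universal cover of $X(\Gamma(x,y))$. The hypothesis of Lemma~\ref{l:lift} holds by Lemma~\ref{l:subdiv}. So the clique complex of $\widetilde\Gamma$ is this universal cover, and the pullback of $\omega$ is accepted. By Lemma~\ref{l:lens}, $\widetilde\Gamma$ is a $3$-sphere. Coverings preserve degrees, so $\widetilde\Gamma\in\mathcal S$.

The pullback of $\omega$ has $p(x,y)$ leaders, and $p(x,y)\geq3$ by Lemma~\ref{l:det}. This contradicts soundness.
\end{proof}

\end{document}
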